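\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathcal T}

\title{Master equations with indefinite nonlinearities:\\ Liouville theorems without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the indefinite master equation
\[
(\partial_t-\Delta)^s u=x_1u^p\quad\text{in }\R^n\times\R,\qquad 0<s<1,
\]
has no positive classical solution for any $p\ge -1-1/s$. Earlier Liouville theorems for this equation concern bounded solutions. We assume neither boundedness nor monotonicity, and $p$ may be arbitrarily large. For the heat operator, $s=1$, we show that positive entire solutions exist exactly when $p=1$ or $p<-2$.

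The main step is a monotonicity theorem for $p>1$. We obtain it by reflecting across a large, slowly expanding sphere and controlling the resulting errors by a potential of the solution itself.
\end{abstract}

\section{Introduction}

The aim of this paper is to remove the boundedness assumption from the Liouville theorem for the master equation
\begin{equation}\label{eq}
H^su:=(\partial_t-\Delta)^s u=x_1u^p\quad\text{in }\R^n\times\R,\qquad n\ge1 .
\end{equation}
Let $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}\,\mathbf 1_{\{t>0\}}$ be the heat kernel. For $0<s<1$ the operator is given by
\[
H^su(x,t)=\frac1{|\Gamma(-s)|}\int_0^\infty\!\!\int_{\R^n}\frac{u(x,t)-u(x-y,t-\tau)}{\tau^{1+s}}\,\Phi(y,\tau)\,dy\,d\tau .
\]
On functions of $x$ alone it coincides with $(-\Delta)^s$; see \cite{ST}.

For $0<s<1$, a \emph{classical solution} is a function that satisfies \eqref{eq} pointwise, lies in the parabolic H\"older space $C^{2s+\epsilon,\,s+\epsilon/2}_{x,t,\rm loc}$ for some $\epsilon>0$, and belongs to the class $\mathcal L$ defined by
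\[
\int_{-\infty}^t\int_{\R^n}\frac{|u(y,\tau)|\,e^{-|y|^2/4(t-\tau)}}{1+(t-\tau)^{n/2+1+s}}\,dy\,d\tau<\infty\qquad\text{for all }t\in\R .
\]
These are the usual conditions under which $H^su$ is defined. We also allow $s=1$. Then a classical solution is any $C^{2,1}$ solution, with no condition at infinity.

\subsection{Background on indefinite nonlinearities}

\subsubsection{Local elliptic equations}
The equation $-\Delta u=x_1u^p$ appears when solutions of $-\Delta u=a(x)u^p$ blow up at a nondegenerate zero of $a$. Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} excluded positive solutions for $1<p<\frac{n+2}{n-1}$, and Lin \cite{Lin} did so for $p=\frac{n+2}{n-2}$. Du and Li \cite{DL} treated all $p>1$ for bounded solutions. Recently Wei, Xu and Yang \cite{WXY} proved the polyharmonic analogue, also for bounded solutions.

\subsubsection{Nonlocal elliptic equations}
For $(-\Delta)^su=x_1u^p$ with $p>1$, bounded positive solutions were ruled out by Chen and Zhu \cite{CZ} when $s\ge\frac12$. The full range of $s$ is due to Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and to Chen, Li and Zhu \cite{CLZ}.

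\subsubsection{Local and nonlocal parabolic equations}
Pol\'a\v cik and Quittner \cite{PQ} proved that \eqref{eq} with $s=1$ and $p>1$ has no bounded positive solution. Chen, Wu and Wang \cite{CWW} obtained the same conclusion for $\partial_t+(-\Delta)^s$.

The closest work to ours is that of Chen and Guo \cite{CG}. For $0<s<1$ they showed that \eqref{eq} has no \emph{bounded} positive solution if $p>1$ or $p<0$. For $0<p<1$ they excluded solutions that are bounded and increasing in $x_1$. Lu and Yu \cite{LY} considered more general right-hand sides $a(x)f(u)$, again for bounded solutions.

\subsection{The role of boundedness}

In the method of moving planes, the difference between $u$ and its reflection satisfies a linear inequality with a coefficient of size $x_1u^{p-1}$. The region involved is unbounded in $x'=(x_2,\dots,x_n)$ and in $t$. A bound on $u$ is what allows the plane to advance uniformly in these variables.

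The standard way to dispense with such a bound is the doubling method of \cite{PQS}, which needs a Liouville theorem for $H^su=u^p$. That theorem holds in the Sobolev subcritical range, by Quittner \cite{Q} for $s=1$ and by Guo, Ouyang and Xie \cite{GOX} for $s<1$. It fails at $p=\frac{n+2s}{n-2s}$. For large $p$ one must therefore allow for arbitrarily high and narrow peaks. Replacing planes by spheres would make the region bounded, but the heat operator has no Kelvin transform.

\subsection{Main results and new ideas}

We write $\HH=\{(x,t):x_1>0\}$.

\medskip
\noindent\textbf{(i) The case $p>1$.} The first result is monotonicity.

\begin{theorem}\label{thm1}
Let $0<s\le1$ and $p>1$. Every nonnegative classical solution of \eqref{eq} is nondecreasing in $x_1$ on $\HH$.
\end{theorem}

It leads to our main theorem.

\begin{theorem}\label{thm2}
Let $0<s\le1$ and $p>1$. Every nonnegative classical solution of \eqref{eq} vanishes identically.
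\end{theorem}

\noindent\textbf{(ii) The case $p=1$.}

\begin{theorem}\label{thm3}
Let $0<s<1$ and $p=1$. Every nonnegative classical solution of \eqref{eq} vanishes identically.
\end{theorem}

This is a nonlocal phenomenon: for $s=p=1$, the function $e^{x_1t+t^3/3}$ solves \eqref{eq}.

\medskip
\noindent\textbf{(iii) The case $p<1$.}

\begin{theorem}\label{thm4}
Let $0<s\le1$ and $p<1$. Every positive classical solution of \eqref{eq} satisfies $u\ge c\,x_1^{(1+2s)/(1-p)}$ in $\HH$, with $c=c(n,s,p)>0$. If $p\ge-1-1/s$, there is no positive classical solution.
\end{theorem}

\begin{remark}
For $0<s<1$, these theorems exclude all positive solutions when $p\ge-1-1/s$, and bounded positive solutions for every real $p$. They apply in particular to the stationary equation $(-\Delta)^su=x_1u^p$. For $s=1$ the threshold $p=-2$ is sharp (Remark \ref{sharp}). We do not decide whether unbounded positive solutions exist when $s<1$ and $p<-1-1/s$.
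\end{remark}

The proof of Theorem \ref{thm1} rests on three ideas.

(a) We reflect across a large sphere that expands slowly in time. The part of $\HH$ swept out up to a given time is bounded, but the reflection is only an approximate symmetry of $H^s$. Absorbing the error of a curved reflection by the gradient of the weight goes back to the elliptic estimates of Chen and Li \cite{CL}; see also \cite{Lin}.

(b) We do not prove that $u$ lies below its reflection, only that the excess is small. The gain from the weight $x_1$ turns the linearized term into the $p$-th power of this excess, with a coefficient independent of $u$; see \eqref{gain}.

(c) We measure the excess against a parabolic Riesz potential $U$ of $x_1u^p$, which is large where $u$ has peaks. The equation forces the potential of $U^p$ to be bounded by a universal multiple of $U$ (Lemma \ref{lem:U}). Inequalities of this type come from the work of Muckenhoupt and Wheeden \cite{MW} and of Kalton and Verbitsky \cite{KV}. As far as we know, their use in a reflection argument is new.

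Theorem \ref{thm3} is deduced from a Harnack inequality that is uniform in space, in the spirit of Kor\'anyi and Taylor \cite{KT}.

Section 2 contains a representation formula and universal integral estimates. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2}--\ref{thm4} in Section 4.

\section{Preliminaries}

We write $X=(x,t)$, $Y=(y,\tau)$, $Z=(z,\theta)$, and
\[
N=n+2,\qquad \|X\|=\max\{|x|,|t|^{1/2}\},\qquad Q_r(X)=\{Y:\|Y-X\|<r\},\qquad Q_r=Q_r(0).
\]
The unit vectors in the $x_1$ and $t$ directions are $e_1$ and $\e$. The gradient $\nabla$ is spatial, and convolutions are in space-time. Constants $C,c>0$ depend only on $n,s,p$ and on any subscripts shown.

Equation \eqref{eq} is invariant under translations in $(x',t)$. For $p\ne1$ it is also invariant under
\begin{equation}\label{scale}
u\mapsto\kappa^\gamma u(\kappa x,\kappa^2t),\qquad \kappa>0,\qquad \gamma=\frac{1+2s}{p-1}.
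\end{equation}

For $s<1$, define the kernels
\[
K=\frac{t^{-1-s}\Phi}{|\Gamma(-s)|},\qquad k=(1+t)^{-n/2-1-s}e^{-|x|^2/4t}\,\mathbf 1_{\{t>0\}}.
\]
Since $\frac{|x+z|^2}{t+\theta}\le\frac{|x|^2}t+\frac{|z|^2}\theta$ for $t,\theta>0$, we have
\begin{equation}\label{k1}
k(X)\le C_Z\,k(X+Z)\qquad\text{if }\theta>0,
\end{equation}
where $C_Z$ is locally bounded in $\{\theta>0\}$. In particular $k*|u|$ is locally bounded when $u\in\mathcal L$. Moreover,
\begin{equation}\label{k2}
K\ge ck,\qquad K(X)\le C\ell^{-N-2s}k(X+\tfrac12\e)\quad\text{if }\|X\|\ge\ell,\ 0<\ell\le1.
\end{equation}
For the upper bound when $t<1$, use $\frac1t\ge\frac1{t+1/2}+\frac1{3t}$.

Let $H^s_*=(-\partial_t-\Delta)^s$. Every classical solution satisfies
\begin{equation}\label{dual}
\int\zeta\,H^su=\int u\,H^s_*\zeta\qquad\text{for all }\zeta\in C_c^\infty(\R^{n+1}).
\end{equation}
For $s<1$ this follows by truncating the singular integral, applying Fubini's theorem, and passing to the limit with \eqref{k1} and \eqref{k2}.

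Fix $\psi\in C_c^\infty(Q_1)$, radial and nonincreasing in $x$, with $0\le\psi\le1$ and $\psi=1$ on $Q_{1/2}$. Put $\psi_{r,X}(Y)=\psi(\frac{y-x}r,\frac{\tau-t}{r^2})$ and $\psi_r=\psi_{r,0}$. Then $H^s\psi_{r,X}$ and $H_*^s\psi_{r,X}$ are $O(r^{-2s})$. By convexity, for integers $q\ge2$,
\begin{equation}\label{convex}
H^s(\psi_{r,X}^q)\le C_q\,r^{-2s}\psi_{r,X}^{q-1},\qquad H_*^s(\psi_{r,X}^q)\le C_q\,r^{-2s}\psi_{r,X}^{q-1}.
\end{equation}

The fundamental solution of $H^s$ is $G=t^{s-1}\Phi/\Gamma(s)$; see \cite{ST}. Its truncations $g_\ell=\psi_\ell G$ are nonnegative, radial and nonincreasing in $x$. Uniformly in $\ell>0$,
\begin{equation}\label{g}
|\nabla^jg_\ell(X)|\le C\|X\|^{2s-N-j},\qquad j=0,1,2.
\end{equation}

\begin{lemma}\label{lem:rep}
There is a smooth function $P$, with $|\nabla^jP|\le C_j(1+\|X\|)^{-N-2s-j}$, such that every classical solution satisfies
\begin{equation}\label{rep}
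u=g_\ell*H^su+P_\ell*u\quad\text{for all }\ell>0,\qquad P_\ell(X)=\ell^{-N}P(x/\ell,t/\ell^2).
\end{equation}
If $s<1$, then
\begin{equation}\label{Ptail}
|P_\ell(X+Z)|\le C\ell^{-N}k(X+5\e)\qquad\text{for }Z\in Q_1,\ \ell\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The function $(1-\psi)G$ is smooth with bounded derivatives, hence so is $P=H^s((1-\psi)G)$. We have $H^sg_\ell=\delta_0-P_\ell$. Outside $Q_\ell$ this gives $P_\ell=0$ if $s=1$, and $P_\ell=K*g_\ell$ if $s<1$. The decay of $\nabla^jP$ follows.

If $\|X+Z\|\le2\ell$, then $k(X+5\e)\ge c$ and \eqref{Ptail} is clear. Otherwise it follows from \eqref{k1}, \eqref{k2} and $\|g_\ell\|_{L^1}\le C\ell^{2s}$.

By scaling it suffices to prove \eqref{rep} for $\ell=\frac12$. Given $\varphi\in C_c^\infty$, insert $\zeta(Y)=\int g_\ell(X-Y)\varphi(X)\,dX$ in \eqref{dual}. This gives \eqref{rep} in the sense of distributions. Both sides are continuous, so it holds pointwise.
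\end{proof}

For the rest of this section, $p>1$, $u\ge0$ is a classical solution of \eqref{eq}, and
\[
F=x_1u^p,\qquad p'=\frac p{p-1}.
\]
The next lemma uses the classical test function method.

\begin{lemma}\label{lem:univ}
\begin{enumerate}
\item[\rm(a)] $\fint_{Q_r(X)}u^p\le C(x_1r^{2s})^{-p'}$ if $0<r\le x_1/3$.
\item[\rm(b)] $\fint_{Q_r(X)}u\le Cr^{-\gamma}$ if $|x_1|\le r$.
\item[\rm(c)] $|\nabla^j(P_\ell*u)(X)|\le C_j\ell^{-j-\gamma}$ if $|x_1|\le8\ell$.
\item[\rm(d)] $\nabla u$ exists and is continuous in $\R^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\zeta=\psi_{2r,X}^q$ with an integer $q\ge p'$. Outside $Q_{2r}(X)$ we have $H_*^s\zeta\le0$. By \eqref{dual}, \eqref{convex} and H\"older's inequality,
\[
\frac{x_1}3\int u^p\zeta+\int_{Q_{2r}(X)^c}u\,|H^s_*\zeta|\le Cr^{-2s+N/p'}\Big(\int u^p\zeta\Big)^{1/p}.
\]
This gives (a), and also
\begin{equation}\label{tail}
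\int_{Q_{2r}(X)^c}u\,|H^s_*\zeta|\le Cr^{N-2s}(x_1r^{2s})^{-1/(p-1)}.
\end{equation}

(b) If $s<1$, apply \eqref{tail} with center $X+4re_1+9r^2\e$. The corresponding $\zeta$ satisfies $|H_*^s\zeta|\ge cr^{-2s}$ on $Q_r(X)$, and (b) follows.

If $s=1$, by scaling and translation it is enough to show $\int_{Q_{1/4}}u\le C$. Let $\varphi=\psi_{1/2}$ and $\zeta=(x_1+x_1^2)\varphi^q$, with an integer $q\ge4p'$. Since $\varphi$ is even in $x_1$, we have $|\partial_1\varphi|\le C|x_1|$. Hence
\[
H_*^1\zeta\le-2\varphi^q+C|x_1|\varphi^{q-2}\le-\varphi^q+Cx_1^2\varphi^{q-4},\qquad x_1\zeta\ge\tfrac12x_1^2\varphi^q .
\]
Now \eqref{dual} and Young's inequality give
\[
\frac12\int x_1^2u^p\varphi^q+\int u\varphi^q\le C\int x_1^2u\varphi^{q-4}\le\frac12\int x_1^2u^p\varphi^q+C .
\]

(c) By the decay of $\nabla^jP$, the left side is at most $C_j\ell^{-j}\sum_{i\ge3}2^{-2si}\fint_{Q_{2^i\ell}(X)}u$. Apply (b).

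(d) We may assume $s<1$. Fix a bounded set, and take $\ell$ so large that (c) applies on it. By \eqref{g}, $\|g_\ell(\cdot+z,\cdot)-g_\ell\|_{L^1}\le C_\ell|z|^s$ for $|z|\le1$.

Suppose that $u$ is locally $C^\beta$ in $x$, locally uniformly in $t$, with $0<\beta<1$. Then so is $F$, and the second differences in $x$ of $g_\ell*F$ are $O(|z|^{\beta+s})$. By \eqref{rep}, $u$ is locally $C^{\beta'}$ in $x$, locally uniformly in $t$, for every $\beta'<\beta+s$. After finitely many steps $\beta'>1$. Since $u$ is continuous, (d) follows.
\end{proof}

Let $I(X)=\|X\|^{2s-N}$, and define
\begin{equation}\label{U}
U(Y)=y_1^{-\gamma}+\int_{Q_{y_1/4}(Y)}I(Y-Z)F(Z)\,dZ,\qquad Y\in\HH .
\end{equation}
This function is positive and continuous, and it transforms like $u$ under \eqref{scale}.

\begin{lemma}\label{lem:U}
Let $\frac12\le y_1\le3$, $L\ge1$, and $\Omega=Q_L(Y)\cap\{\frac12\le z_1\le3\}$. Then
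\[
\int_\Omega I(Y-Z)\big(F+U^p\big)(Z)\,dZ\le CL^{2s}\,U(Y).
\]
\end{lemma}

\begin{proof}
We first show that, when $y_1=1$,
\begin{equation}\label{Uloc}
\int_{Q_{1/24}(Y)}(F+U^p)\le C,\qquad \int_{Q_{1/24}(Y)}I(Y-Z)(F+U^p)(Z)\,dZ\le CU(Y).
\end{equation}
The bounds for $F$ follow from Lemma \ref{lem:univ}(a) and \eqref{U}. To treat $U^p$, put
\[
\mu(r)=\int_{Q_r(Y)}F,\qquad T(r)=\int_{Q_{1/3}(Y)\setminus Q_r(Y)}I(Y-Z)F(Z)\,dZ .
\]
Lemma \ref{lem:univ}(a) gives $\mu(r)\le Cr^{N-2sp'}$ for $r\le\frac13$. Together with $U(Y)\ge1$, this implies
\begin{equation}\label{T}
T(r)^{p-1}\le Cr^{-2s},\qquad T(0)\le CU(Y).
\end{equation}

Let $r\le\frac1{24}$ and $F_r=F\mathbf 1_{Q_{2r}(Y)}$. For $Z\in Q_r(Y)$ we have $Q_{z_1/4}(Z)\subset Q_{1/3}(Y)$, and therefore
\begin{equation}\label{split}
U(Z)\le C+I*F_r(Z)+CT(r).
\end{equation}

We estimate $I*F_r$ by duality. Let $f\ge0$ be supported in $Q_r(Y)$, and let $Mf$ be its uncentered maximal function with respect to the cylinders $Q_\varrho(X)$. With $\varrho_j=3r2^{-j}$, the sets
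\[
V_j=\{X:|x|<\varrho_j,\ \varrho_j^2/4<t<\varrho_j^2\}\subset Q_{\varrho_j},\qquad j\ge0,
\]
are disjoint and have measure $c\varrho_j^N$. On $V_j$ we have $g_{1/4}=G\ge c\varrho_j^{2s-N}$. Also $Mf\ge\fint_{Q_{\varrho_j}(Z)}f$ on $Z+V_j$. Hence, for $Z\in Q_{2r}(Y)$,
\[
I*f(Z)\le C\sum_{j\ge0}\varrho_j^{2s}\fint_{Q_{\varrho_j}(Z)}f\le C\int_{Q_{5r}(Y)}g_{1/4}(X-Z)\,Mf(X)\,dX .
\]
On $Q_{5r}(Y)$, formula \eqref{rep} and Lemma \ref{lem:univ}(c) give $g_{1/4}*F_r\le g_{1/4}*F\le u+C$. Thus
\[
\int f\,(I*F_r)=\int F_r\,(I*f)\le C\int_{Q_{5r}(Y)}(u+1)\,Mf .
\]
The operator $M$ is bounded on $L^{p'}$, and $u^p\le2F$ on $Q_{5r}(Y)$. It follows that $\int_{Q_r(Y)}(I*F_r)^p\le C(\mu(5r)+r^N)$. By \eqref{split},
\begin{equation}\label{Uav}
\fint_{Q_r(Y)}U^p\le C\big(1+r^{-N}\mu(5r)+T(r)^p\big).
\end{equation}
The choice $r=\frac1{24}$ proves the first bound in \eqref{Uloc}.

For the second, set $r_j=2^{-j}/24$ and $T_j=T(r_j)$. By \eqref{Uav},
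\[
\int_{Q_{1/24}(Y)}I(Y-Z)U(Z)^p\,dZ\le C+C\sum_{j\ge0}r_j^{2s-N}\mu(5r_j)+C\sum_{j\ge0}r_j^{2s}T_j^p .
\]
The first sum is at most $CT(0)$, by Fubini's theorem. In the second, $T_j$ is nondecreasing, so summation by parts and \eqref{T} give
\[
\sum_{j\ge0}r_j^{2s}T_j^p\le CT_0^p+C\sum_{j\ge1}r_j^{2s}T_j^{p-1}(T_j-T_{j-1})\le C+CT(0).
\]
This proves \eqref{Uloc}.

By scaling, \eqref{Uloc} holds with radius $\frac1{48}$ for every center with $\frac12\le y_1\le3$. Choose a maximal $\frac1{48}$-separated set $\{Z_i\}$ in $\Omega\setminus Q_{1/48}(Y)$. The cylinders $Q_{1/48}(Z_i)$ cover that region, so its contribution to the integral in the lemma is at most $C\sum_iI(Y-Z_i)\le CL^{2s}$. Since $U(Y)\ge3^{-\gamma}$, the lemma follows.
\end{proof}

\section{Monotonicity of solutions}

Let $p>1$, let $u\ge0$ be a classical solution of \eqref{eq}, and let $F$ and $U$ be as in Section 2. For $R\ge1$ put
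\[
o=-Re_1,\qquad\rho(t)=R+1+\frac tR,\qquad D=\{X:\ x_1>0,\ t\le0,\ |x-o|<\rho(t)\}.
\]
The set $D$ is bounded, and $t>-R$ in $D$. We use the notation
\[
\nu=\frac{y-o}{|y-o|},\qquad d=\rho(\tau)-|y-o|,\qquad Y^*=(y+2d\nu,\tau),\qquad h=y_1+d\nu_1 .
\]
Thus $Y^*$ is the mirror image of $Y$ in the sphere $|y-o|=\rho(\tau)$, and $h$ is the first coordinate of the midpoint of $y$ and $y^*$. In $D$ we have $\nu_1\ge R/(R+1)$ and $0<h\le1$. Consequently
\begin{equation}\label{geo}
|\nu-e_1|^2\le2/R,\qquad d\le2h,\qquad y_1\le h\le y_1^*\le2h,\qquad y_1^*-y_1\ge d\qquad\text{in }D.
\end{equation}
We compare $u$ with its reflection through the quotient
\[
w(Y)=\frac{h(Y)}{d(Y)}\cdot\frac{u(Y)-u(Y^*)}{U(Y^*)},\qquad Y\in D.
\]

\begin{proof}[Proof of Theorem \ref{thm1}]
The proof has three steps. Steps 1 and 2 establish the following claim, and Step 3 applies it as the sphere expands.

\medskip
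\noindent\textbf{Claim.} \emph{There is $C_1=C_1(n,s,p)$ with the following property. Let $L\ge4$, $R\ge R_0(n,L)$, $\eta>0$ and $X_0=(x_0,t_0)\in D$. If $w\le\eta$ in $D\cap\{\tau<t_0\}$, then}
\begin{equation}\label{claim}
w(X_0)\le C_1\big(L^{-1-\gamma}+L^{2s}\eta^p+L^{2s}R^{-1}\big).
\end{equation}

\noindent\emph{Step 1. Comparison with a flat reflection.}
Apply \eqref{scale} with $\kappa=h(X_0)\le1$, and rescale $o$, $\rho$ and $D$ accordingly. This preserves $w$ and \eqref{geo}. Keeping the same letters, we now have
\[
h(X_0)=1,\qquad d_0:=d(X_0)\le2,\qquad |x_0-o|\ge R,\qquad 0\le\rho'\le1/R .
\]
Let $\nu_0=\nu(x_0)$ and $\Sigma=\{Y:(y-x_0)\cdot\nu_0<d_0\}$. The plane bounding $\Sigma$ is tangent to the sphere at time $t_0$. Let $\sigma$ be the reflection in this plane, so that $\sigma X_0=X_0^*$. Put
\[
B=Q_{3L}(X_0)\cap\{\tau<t_0\},\qquad E=D\cap B,\qquad\delta=\delta(Y)=\|Y-X_0\| .
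\]
Since $\rho$ is increasing,
\begin{equation}\label{ESigma}
E\subset\Sigma,\qquad d\le d_0+\delta\quad\text{in }E .
\end{equation}

We have $y^*=2o+2\rho(\tau)\nu(y)-y$. At $X_0$, the spatial differentials of $y^*$ and $\sigma y$ differ by $2d_0|x_0-o|^{-1}(\mathrm{Id}-\nu_0\otimes\nu_0)$. For $R$ large in terms of $L$, we also have $|\nabla^2y^*|+|\partial_\tau y^*|\le C/R$ in $B$. By Taylor's formula, the point $\tilde Y=\sigma(Y^*)$ satisfies
\begin{equation}\label{taylor}
|\tilde y-y|=|y^*-\sigma y|\le\frac CR\,\delta(\delta+d_0)\le\frac\delta2\qquad\text{in }B,
\end{equation}
where the last inequality holds for large $R$. In particular,
\begin{equation}\label{bilip}
\tfrac12\delta\le\|Y^*-X_0^*\|\le\tfrac32\delta\qquad\text{in }B.
\end{equation}
Because $|\nu_0-e_1|^2\le2/R$, we may enlarge $R_0$ so that, in $B$,
\begin{equation}\label{flat}
|h-1|\le\tfrac18,\qquad\nu_1\ge\tfrac12,\qquad y_1\le0\Rightarrow Y\in\Sigma,\qquad y_1\ge\tfrac32\Rightarrow Y\notin\Sigma .
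\end{equation}
By \eqref{geo}, \eqref{bilip} and \eqref{flat}, we have $d\le3$ in $E$, and the image of $E$ satisfies
\begin{equation}\label{Estar}
E^*\subset Q_{5L}(X_0^*)\cap\{\tfrac12\le z_1\le3\}.
\end{equation}
The Jacobian of $Y\mapsto Y^*$ is $J=(1+2d/|y-o|)^{n-1}$, so $1\le J\le1+Cd/R$ in $E$.

Define
\[
A(Y)=g_L(X_0-Y)-g_L(X_0^*-Y).
\]
This function vanishes outside $Q_{2L}(X_0)\cap\{\tau<t_0\}$, is odd under $\sigma$, and is nonnegative in $\Sigma$.

Let $Y\in E$, and let $Y'$ lie on the segment from $Y$ to $\tilde Y$. By \eqref{ESigma} and \eqref{taylor}, $Y'$ is at distance at least $\delta/2$ from both $X_0$ and $X_0^*$. Hence
\begin{equation}\label{A}
|\nabla^jA(Y')|\le C\,\frac{d_0}{d_0+\delta}\,\delta^{2s-N-j},\qquad j=0,1 .
\end{equation}
Indeed, this follows directly from \eqref{g} if $\delta\le8d_0$. If $\delta>8d_0$, apply the mean value theorem between $X_0$ and $X_0^*$, and then \eqref{g}. Combining \eqref{A} with \eqref{ESigma}, \eqref{taylor} and the bound on $J$, we obtain, for $Y\in E$,
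\begin{equation}\label{A2}
0\le A(Y)\,d(Y)\le Cd_0\,I(X_0-Y),\qquad|A(Y)-J(Y)A(\tilde Y)|\le\frac CR\,d_0\,I(X_0-Y).
\end{equation}

\noindent\emph{Step 2. Proof of the claim.}
By \eqref{rep} and Lemma \ref{lem:univ}(c) with $j=1$,
\begin{equation}\label{start}
u(X_0)-u(X_0^*)\le\int AF+Cd_0L^{-1-\gamma}.
\end{equation}

We check that $AF\le0$ almost everywhere outside $E\cup E^*$. Let $A(Y)\ne0$. If $y_1\le0$ or $y_1\ge\frac32$, then $A(Y)F(Y)\le0$ by \eqref{flat}. Suppose that $0<y_1<\frac32$. If $d(Y)>0$, then $Y\in E$. If $d(Y)<0$, then \eqref{flat} gives
\[
y_1^*=2h-y_1>0,\qquad|y^*-y|=2(y_1-h)/\nu_1\le3 .
\]
Hence $Y^*\in E$, that is, $Y\in E^*$.

The sets $E$ and $E^*$ are disjoint, and $A(Y^*)=-A(\tilde Y)$. Changing variables in $E^*$, we get
\begin{equation}\label{two}
\int AF\le\int_EA(Y)\big[F(Y)-F(Y^*)\big]dY+\int_E\big[A(Y)-J(Y)A(\tilde Y)\big]F(Y^*)\,dY .
\end{equation}

For $Y\in E$, write $b=u(Y^*)$ and $\xi=2\eta U(Y^*)$. Since $w(Y)\le\eta$ and $h\ge\frac12$, we have $u(Y)\le b+d\xi$. Using $0<y_1\le2$, $y_1^*\ge y_1+d$ and $d\le3$, we find
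\begin{equation}\label{gain}
\begin{aligned}
F(Y)-F(Y^*)&\le y_1\big[(b+d\xi)^p-b^p\big]-d\,b^p\\
&\le d\big[2p\,\xi(b+3\xi)^{p-1}-b^p\big]\le Cd\,\xi^p .
\end{aligned}
\end{equation}
The last step is Young's inequality, and its constant does not depend on $b$.

Insert \eqref{A2} and \eqref{gain} in \eqref{two}, and return to the variable $Z=Y^*$. By \eqref{bilip}, \eqref{Estar} and Lemma \ref{lem:U},
\[
\int AF\le Cd_0\int_{E^*}I(X_0^*-Z)\Big(\eta^pU^p+\frac FR\Big)(Z)\,dZ\le Cd_0L^{2s}\Big(\eta^p+\frac1R\Big)U(X_0^*).
\]
Since $h(X_0)=1$ and $U(X_0^*)\ge2^{-\gamma}$, this and \eqref{start} prove \eqref{claim}.

\medskip
\noindent\emph{Step 3. Moving the sphere.}
We return to the original variables. Put $\eta=4C_1L^{-1-\gamma}$. Since $(1+\gamma)(p-1)=p+2s$, we have $C_1L^{2s}\eta^{p-1}=CL^{-p}$. Take $L$ so large that this is at most $\frac14$. Then take $R\ge R_0(n,L)$ with $C_1L^{2s}/R\le\eta/4$. The right side of \eqref{claim} is now at most $\frac34\eta$.

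By Lemma \ref{lem:univ}(d), the function
\[
\frac{u(Y)-u(Y^*)}{d}=-2\int_0^1\nu\cdot\nabla u(y+2\lambda d\nu,\tau)\,d\lambda
\]
extends continuously to the compact set $\overline D$. The factor $h/U(Y^*)$ is continuous where $h>0$, and is bounded by $h(2h)^\gamma$. So $w$ extends continuously to $\overline D$, with $w=0$ where $h=0$. In particular, $w$ vanishes at the only point of $\overline D$ with $t=-R$.

Suppose that $w\ge\eta$ somewhere in $\overline D$, and let $t_0>-R$ be the first time at which this happens. The claim gives $w\le\frac34\eta$ on $D\cap\{t=t_0\}$. By continuity the same bound holds on $\overline D\cap\{t=t_0\}$, which is a contradiction. Hence $w<\eta$ in $D$.

For $0<a<1$, the point $(ae_1,0)$ lies in $D$, with $h=1$ and $d=1-a$. Therefore
\[
u(ae_1,0)-u((2-a)e_1,0)\le4C_1L^{-1-\gamma}(1-a)\,U((2-a)e_1,0).
\]
The function $U$ does not depend on $L$ or $R$. Letting $L\to\infty$ gives $u(ae_1,0)\le u((2-a)e_1,0)$. Any two points of $\HH$ that differ only in $x_1$ can be brought to this position by \eqref{scale} and a translation in $(x',t)$. This proves the theorem.
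\end{proof}

\section{Non-existence of solutions}

We treat the cases $p>1$, $p=1$ and $p<1$ in turn.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $X\in\HH$ and $r=x_1/3$. By Theorem \ref{thm1} and Lemma \ref{lem:univ}(a), for every $\lambda>0$,
\[
\fint_{Q_r(X)}u^p\le\fint_{Q_r(X+\lambda e_1)}u^p\le C\big((x_1+\lambda)r^{2s}\big)^{-p'}.
\]
Letting $\lambda\to\infty$ shows that $u=0$ in $\HH$. If $s<1$, then $0=H^su=-K*u$ in $\HH$, which forces $u\equiv0$. If $s=1$, the same conclusion follows from the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $v$ be any nonnegative classical solution of $H^sv=x_1v$, and put $\T=k*v$. By \eqref{k1},
\begin{equation}\label{Tshift}
\T(X)\le C_Z\,\T(X+Z)\qquad\text{if }\theta>0 .
\end{equation}
Write $x_1^\pm=\max\{\pm x_1,0\}$. We prove that, for all $X$ and all integers $q\ge1$,
\begin{align}
(1+x_1^-)\,v(X)&\le C(1+x_1^+)^{N/2s}\,\T(X+5\e),\label{H1}\\
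\T(X)&\le C(1+x_1^-)\,v(X+2\e),\label{H2}\\
\T(X)&\le C_q(1+x_1^+)^{-q}\,\T(X+5\e).\label{H3}
\end{align}

\emph{Proof of \eqref{H1}.} We may assume $v(X)>0$. Put $\Lambda=1+x_1^+$ and $\delta(Y)=1-\|Y-X\|$. Let $Y$ maximize $\delta^Nv$ over $\overline{Q_1(X)}$, and set $\ell=c_0\Lambda^{-1/2s}\delta(Y)$ with $c_0\le\frac12$. On $Q_\ell(Y)$ we have $v\le2^Nv(Y)$ and $H^sv\le\Lambda v$. By \eqref{rep} and \eqref{Ptail},
\[
v(Y)\le Cc_0^{2s}\,v(Y)+C\ell^{-N}\T(X+5\e).
\]
Choosing $c_0$ small, we conclude that
\[
m:=\sup_{Q_{1/2}(X)}v\le C\Lambda^{N/2s}\,\T(X+5\e).
\]
This is \eqref{H1} when $x_1\ge-2$.

If $x_1<-2$, then $\Lambda=1$. Let $Y$ now maximize $v+m\psi_{1/4,X}$ over $\overline{Q_{1/2}(X)}$. The maximum is at least $v(X)+m$, so $Y\in Q_{1/4}(X)$ and $v(Y)\ge v(X)$. By \eqref{k1} and \eqref{k2},
\[
H^s(v+m\psi_{1/4,X})(Y)\ge-\int_{Q_{1/2}(X)^c}K(Y-Z)v(Z)\,dZ\ge-C\,\T(X+5\e).
\]
Hence $|y_1|v(Y)=-H^sv(Y)\le Cm+C\,\T(X+5\e)$, and \eqref{H1} follows.

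\emph{Proof of \eqref{H2}.} Put $X'=X+2\e$ and $m=v(X')$. The function $v-m\psi_{1,X'}$ vanishes at $X'$ and is nonnegative outside $Q_1(X')$. It therefore has a nonpositive global minimum at some $Y\in Q_1(X')$, and $v(Y)\le m$. The cutoff vanishes at times before $t$. So, by \eqref{k1} and \eqref{k2},
\[
H^s(v-m\psi_{1,X'})(Y)\le-\int_{\{\theta<t\}}K(Y-Z)v(Z)\,dZ\le-c\,\T(X).
\]
The left side is at least $-(1+x_1^-)m-Cm$. This proves \eqref{H2}.

\emph{Proof of \eqref{H3}.} For $x_1\le2$ this is contained in \eqref{Tshift}. For $x_1>2$, \eqref{dual} and \eqref{convex} give $x_1\int v\psi_{1,X}^j\le C_j\int v\psi_{1,X}^{j-1}$ for $j\ge2$. Iterating, we obtain
\[
\int_{Q_{1/2}(X)}v\le C_qx_1^{-q}\int_{Q_1(X)}v\le C_qx_1^{-q}\,\T(X+2\e).
\]
For $Y\in Q_{1/2}(X)$, \eqref{Tshift} and \eqref{H2} give $\T(X-3\e)\le C\,\T(Y-2\e)\le Cv(Y)$. Integrating in $Y$ and replacing $X$ by $X+3\e$ yields \eqref{H3}.

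\emph{Conclusion.} Apply in turn \eqref{H1}, \eqref{H3} with $q\ge N/2s$, \eqref{Tshift} and \eqref{H2}:
\[
(1+x_1^-)v(X)\le C\,\T(X+10\e)\le C\,\T(X+13\e)\le C_0(1+x_1^-)\,v(X+15\e).
\]
Here $C_0\ge1$ depends only on $n$ and $s$. Define $Sv=C_0^{-1}v(\cdot-15\e)$. We have shown that both $S$ and $1-S$ map nonnegative solutions to nonnegative solutions. Hence $(1-S)^iS^ju\ge0$ for all $i,j\ge0$.

Fix $X$. The sequence $a_j=S^ju(X)$ is then completely monotone. By Hausdorff's theorem \cite[Ch.~III]{W}, $a_j=\int_0^1\lambda^j\,d\mu(\lambda)$ for a finite nonnegative measure $\mu$. H\"older's inequality gives
\begin{equation}\label{moment}
a_1^j\le a_0^{j-1}a_j\qquad(j\ge2).
\end{equation}
On the other hand, take $v=u$, $r>1$ and $X_r=(re_1,t)$. Use \eqref{H1}, then \eqref{Tshift}, and then \eqref{H3} with $q=1$ repeatedly:
\[
a_j\le C_X\,\T\big(X-(15j-5)\e\big)\le C_{X,r}\,\T\big(X_r-(15j-10)\e\big)\le C_{X,r}\,(C/r)^{3j-2}\,\T(X_r).
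\]
Since $r$ is arbitrary, $a_j^{1/j}\to0$. By \eqref{moment}, $a_1=0$, that is, $u(X-15\e)=0$. As $X$ was arbitrary, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\beta=\frac{1+2s}{1-p}=-\gamma$. By \eqref{scale}, the bound $u\ge cx_1^\beta$ need only be proved at points $X$ with $x_1=1$.

Let $\varphi=\psi_{1/2,X}$, and choose an integer $q\ge2$ with $qp\le q-1$. Let $m>0$ be the largest number such that $u\ge m\varphi^q$. Equality holds at some $Y\in Q_{1/2}(X)$, where $\varphi(Y)>0$. By \eqref{convex},
\[
\tfrac12m^p\varphi(Y)^{qp}\le H^su(Y)\le mH^s(\varphi^q)(Y)\le Cm\,\varphi(Y)^{q-1}.
\]
Hence $m^{1-p}\ge c$, and $u(X)\ge m\ge c$.

Now assume $1+s+sp\ge0$, which is equivalent to $\beta\ge s$. The function $\phi=(x_1-1)_+^s$ satisfies $H^s\phi=(-\Delta)^s\phi=0$ for $x_1>1$; see \cite{RS} for $s<1$. Put
\[
m_0=\inf_{\{x_1>1\}}\frac u\phi,\qquad v=u-m_0\phi\ge0 .
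\]
Choose points $X_j$, with first coordinate $1+r_j>1$, such that $v(X_j)=\varepsilon_jr_j^s$ and $1\ge\varepsilon_j\to0$. In the rest of the proof, constants may depend on $m_0$. Since $c\le u(X_j)\le(m_0+1)r_j^s$, we have $r_j\ge c$.

The function $v-v(X_j)\psi_{r_j/2,X_j}$ vanishes at $X_j$ and is nonnegative outside $Q_{r_j/2}(X_j)$. It therefore has a nonpositive global minimum at some $Y\in Q_{r_j/2}(X_j)$. At this point,
\[
v(Y)\le\varepsilon_jr_j^s,\qquad y_1u(Y)^p=H^sv(Y)\le C\varepsilon_jr_j^{-s}.
\]
The first inequality gives $u(Y)\le Cr_j^s$. Since $y_1\ge\max\{1,r_j/2\}$ and $\beta\ge s$, we also have $u(Y)\ge cy_1^\beta\ge cr_j^s$. Thus $y_1u(Y)^p\ge cr_j^{1+sp}$, whatever the sign of $p$. We arrive at
\[
r_j^{1+s+sp}\le C\varepsilon_j\to0 .
\]
This contradicts $r_j\ge c$ and $1+s+sp\ge0$.
\end{proof}

\begin{remark}\label{sharp}
For $s=1$ and $p<-2$, equation \eqref{eq} has a positive solution that depends only on $x=x_1$. To see this, solve $u''=-xu^p$ with $u(0)=1$ and $u'(0)=b$, where $b$ is large.

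For $x>0$, as long as $u'\ge b/2$ we have
\[
b\ge u'\ge b-\int_0^\infty\xi\,(1+b\xi/2)^p\,d\xi=b-Cb^{-2}>b/2 .
\]
So the solution is positive and exists for all $x>0$.

For $x<0$, put $\xi=-x$ and $\mathcal E=\frac12u_\xi^2+\xi u^{p+1}/|p+1|$. Then $\mathcal E_\xi=u^{p+1}/|p+1|\le\mathcal E/\xi$. Hence $u$ neither vanishes nor blows up at a finite $\xi$.

Together with Theorems \ref{thm2} and \ref{thm4} and the example $e^{x_1t+t^3/3}$, this shows that $u_t-\Delta u=x_1u^p$ has a positive entire solution if and only if $p=1$ or $p<-2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an, A. Quaas, A Liouville theorem for indefinite fractional diffusion equations and its application to existence of solutions, arXiv:1705.05632.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta, L. Nirenberg, Superlinear indefinite elliptic problems and nonlinear Liouville theorems, \emph{Topol. Methods Nonlinear Anal.} 4 (1994).

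\bibitem{CG} W. Chen, Y. Guo, Master equations with indefinite nonlinearities, arXiv:2405.02091.

\bibitem{CL} W. Chen, C. Li, A priori estimates for prescribing scalar curvature equations, \emph{Ann. of Math.} 145 (1997).

\bibitem{CLZ} W. Chen, C. Li, J. Zhu, Fractional equations with indefinite nonlinearities, \emph{Discrete Contin. Dyn. Syst.} 39 (2019).

\bibitem{CWW} W. Chen, L. Wu, P. Wang, Nonexistence of solutions for indefinite fractional parabolic equations, arXiv:2108.02345.

\bibitem{CZ} W. Chen, J. Zhu, Indefinite fractional elliptic problem and Liouville theorems, \emph{J. Differential Equations} 260 (2016).

\bibitem{DL} Y. Du, S. Li, Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations, \emph{Adv. Differential Equations} 10 (2005).

\bibitem{GOX} Y. Guo, Y. Ouyang, J. Xie, An optimal Liouville theorem for the fully fractional heat equation, arXiv:2611.26767.

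\bibitem{KV} N. J. Kalton, I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem{KT} A. Kor\'anyi, J. C. Taylor, Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985).

\bibitem{Lin} C.-S. Lin, On Liouville theorem and apriori estimates for the scalar curvature equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 27 (1998).

\bibitem{LY} H. Lu, M. Yu, Properties of solutions to the full fractional heat operator equation, arXiv:2511.07153.

\bibitem{MW} B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for fractional integrals, \emph{Trans. Amer. Math. Soc.} 192 (1974).

\bibitem{PQ} P. Pol\'a\v cik, P. Quittner, Liouville type theorems and complete blow-up for indefinite superlinear parabolic equations, in \emph{Nonlinear Elliptic and Parabolic Problems}, Birkh\"auser, 2005.

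\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007).

\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021).

\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem{ST} P. R. Stinga, J. L. Torrea, Regularity theory and extension problem for fractional nonlocal parabolic equations and the master equation, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{WXY} J. Wei, M. Xu, H. Yang, Liouville theorems for nonlinear polyharmonic equations with indefinite nonlinearities, arXiv:2611.20600.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

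\end{thebibliography}

\end{document}
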